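\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\df}[1]{\emph{#1}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Where the angel wins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conway's angel flies over a graph, a bounded distance at a time, while a devil eats one vertex per turn.
She is known to escape on $\bbZ^{2}$ and $\bbZ^{3}$.
We ask what it is in the geometry of a graph that lets her escape.
For graphs with volume doubling and the $L^{1}$ Poincar\'e inequality, the threshold is the one that governs the random walk.
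If the walk is uniformly transient, the angel wins, with a power proportional to the expected number of visits of the walk to its starting point.
For every growth rate that makes the walk recurrent, there is such a graph on which angels of all powers lose.

Quadratic growth is thus on the devil's side, and the angel owes her win in the plane to simple connectivity.
On one-ended, coarsely simply connected graphs we determine the speed she needs, up to an additive constant, in terms of cuts.
We also show that no isoperimetric inequality weaker than nonamenability guarantees her escape, and that no single power suffices on all Cayley graphs of superlinear growth.
Finally, the devil wins on the directed octant, contrary to a conjecture of Cranston, Kinnersley, Milans, Puleo and West.
\end{abstract}

\maketitle

\section{Introduction}

A \df{board} is an infinite connected graph $G$ with degrees at most $\Delta$ and a starting vertex $o$.
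Two players alternate on it, the devil moving first.
The devil eats any one vertex.
The \df{angel of power} $p$, who starts at $o$, then flies to an uneaten vertex within distance $p$ of her position.
She may pass over eaten vertices, and she wins if she can go on forever.

Conway~\cite{Conway} asked whether an angel of some power wins on $\bbZ^{2}$.
Kutz~\cite{Kutz} and Bollob\'as and Leader~\cite{BL} showed that one does on $\bbZ^{3}$.
The plane was then settled by Bowditch~\cite{Bowditch}, G\'acs~\cite{Gacs}, Kloster~\cite{Kloster} and M\'ath\'e~\cite{Mathe}.
These proofs use the rows and columns of the lattice, or its planarity.
The game on other graphs is considered in~\cite{Bowditch}, and in~\cite{CKMPW}, where the planar strategies are carried over to graphs that map suitably onto the plane.
G\'acs suggested that the game should lead to notions of connectivity that hold against an adversary.
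This paper relates that kind of connectivity to the usual measures of the size of a graph: volume, cuts and random walk.

\subsection{Weights}

Our winning angels will not need their wings.
They also beat the stronger devil of~\cite{Gacs}, who may divide his bite.

\begin{definition}
In the \df{weighted game} with parameter $J>0$, all vertices start with weight $0$.
In each turn the devil adds nonnegative weights, of total at most $1/J$.
His opponent, the \df{walker of speed} $J$, must then step to a neighbor of weight less than $1$.
\end{definition}

If the walker of speed $J$ wins, then so does the angel of any power $p\ge J$.
She replaces each bite by $p$ consecutive deposits of weight $1/p$, lets the walker answer them, and flies to where the walker ends up.

\subsection{Results}

Write $d$ for the graph distance, $B(x,r)$ for the closed ball, and $V(x,r)=|B(x,r)|$.
Radii are integers.
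For a vertex set $A$, let $\partial A$ be the set of edges with exactly one end in $A$.
For an edge set $F$ and a vertex set $B$, let $F\cap B$ be the set of edges of $F$ with both ends in $B$.

\begin{definition}
We call $G$ a \df{Poincar\'e board} with constant $K$ if for every ball $B=B(x,r)$ with $r\ge1$, and every vertex set $A$,
\begin{align}
\label{e.doubling} V(x,2r)&\le K\,V(x,r),\\
\label{e.poincare} |A\cap B|\cdot|B\setminus A|&\le K\,r\,|B|\cdot|\partial A\cap B(x,Kr)|.
\end{align}
We set
\[
  g=\sup_{x}\sum_{r\ge1}\frac{r}{V(x,r)} .
\]
\end{definition}

Condition~\eqref{e.poincare} is the $L^{1}$ Poincar\'e inequality, written for sets.
It says in particular that halving a ball takes at least about $|B|/r$ edges.
The lattices $\bbZ^{d}$ and all Cayley graphs of polynomial growth are Poincar\'e boards, and the class is closed under quasi-isometry (see~\cite{CSC}).
On such a board, the sum defining $g$ is comparable to the expected number of visits to $x$ of the simple random walk started at $x$ (see~\cite{Delmotte}).
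So $g<\infty$ means that the walk is uniformly transient.
Our proofs do not use these facts.

Here is the main theorem.

\begin{theorem}\label{t.main}
On a Poincar\'e board with $g<\infty$, the walker of speed $Cg$ wins, where $C$ depends only on $\Delta$ and $K$.
In particular, an angel of finite power wins.
\end{theorem}

Both the condition and the order of the speed are best possible, for every growth rate.

\begin{definition}
A \df{growth function} is a function $f$ on the positive integers such that $f(1)=1$, the ratio $f(r)/r$ is nondecreasing, and $f(2r)\le K_{0}f(r)$ for some constant $K_{0}$.
A board \df{has growth} $f$ if $V(x,r)/f(r)$ lies between two positive constants, for all $x$ and all $r\ge1$.
\end{definition}

\begin{theorem}\label{t.sharp}
For every growth function $f$ there is a Poincar\'e board of growth $f$ on which the walker loses at every speed $J<c\sum_{r}r/f(r)$.
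Here $c>0$ and all constants of the board depend only on $K_{0}$.
If the sum diverges, then angels of all powers lose on this board.
\end{theorem}

So \emph{every Poincar\'e board of growth $f$ has a winning angel if and only if $\sum_{r}r/f(r)<\infty$}.
Growth $r^{2}\log^{1+\varepsilon}r$ is enough, and growth $r^{2}\log r$ is not.
Taking $f(r)=r^{2}$ gives a board with the volume growth and the Poincar\'e inequality of $\bbZ^{2}$ on which the answer to Conway's question is negative.

The next theorem shows what the plane has in addition.
Call a board $L$-\df{simply connected} if each cycle is a sum modulo $2$ of cycles of length at most $L$.
Call it \df{one-ended} if removing a finite set always leaves exactly one infinite component.
A \df{fence} is a finite vertex set $F\not\ni o$ such that the component of $o$ in $G-F$ is finite.
Let
\[
  \nu=\sup\{\,d(o,F)/|F| : F\text{ is a fence}\,\}.
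\]

\begin{theorem}\label{t.fence}
On any board, the walker of speed $J<\nu$ loses, and if $\nu=\infty$ then angels of all powers lose.
On a one-ended, $L$-simply connected board with $\nu<\infty$, the walker of speed $\nu+L+\Delta^{L+1}$ wins.
\end{theorem}

On these boards, then, the devil gains at most an additive constant from watching his opponent.
On $\bbZ^{2}$ we have $L=4$ and $\nu\le1$, so this includes the theorem of~\cite{Gacs}.

Three more results mark the limits of the theory.
The first shows that~\eqref{e.poincare} cannot be traded for an ordinary isoperimetric inequality.

\begin{theorem}\label{t.iso}
If $\inf|\partial A|/|A|>0$ over finite nonempty sets $A$, then some angel wins.
For every positive function $\varphi$ with $\varphi(n)/n\to0$, there is a board with $\inf|\partial A|/\varphi(|A|)>0$ on which angels of all powers lose.
\end{theorem}

\begin{theorem}\label{t.cayley}
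For every $p$ there is a $6$-regular Cayley graph of a virtually abelian, not virtually cyclic group on which the angel of power $p$ loses.
\end{theorem}

Random damage behaves differently in both respects.
The percolation threshold is below $1$ on every uniformly transient graph~\cite{EST}, and it is bounded away from $1$ over all Cayley graphs of superlinear growth~\cite{PS}.

The last result concerns a directed board.
Cranston, Kinnersley, Milans, Puleo and West~\cite{CKMPW} studied the angel on $\bbN^{d}$ who must add $1$ to one coordinate in each move.
They proved that she wins for $d\ge14$, and conjectured that she wins for all $d\ge3$.

\begin{theorem}\label{t.octant}
This angel loses on $\bbN^{3}$.
\end{theorem}

\subsection{Informal idea}

We describe the proof of Theorem~\ref{t.main}.

\begin{enumerate}[1.]
\item
The game is replaced by a search, which grows a connected set from $o$ and learns of an obstacle only by running into it.
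It is enough that the search never gives up before its obstacles are a fixed fraction of its work.
This is a weighted form of M\'ath\'e's ``nice devil''~\cite{Mathe} and of the backtracking argument of~\cite{CKMPW}.

\item
As in~\cite{Kloster}, we keep a route to infinity and repair it when it is cut.
As in~\cite{Gacs}, the repairs are charged to the devil.
The difficulty is that a single obstacle can force an arbitrarily long repair, and that a general board offers no wall to follow.

\item
We abandon every finite set whose boundary is mostly obstructed.
The device is borrowed from the pruning of expanders~\cite{SW}.
It enlarges the devil's walls by only a constant factor, and it leaves a region with no narrow corridors.

\item
In such a region, a repair of length about $r$ means that a ball of radius $r$ has just fallen apart into two pieces of substantial volume.
This can happen to each ball only a bounded number of times.
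By~\eqref{e.poincare}, the ball then holds about $V(x,r)/r$ edges of wall, and each of these pays $r^{2}/V(x,r)$.
Summed over the scales $r=2^{k}$, the payment of one edge is of order $g$.
\end{enumerate}

For Theorem~\ref{t.sharp} we use a version of Laakso's spaces~\cite{Laakso}; see~\cite{Murugan} for versions with prescribed growth.
On these boards the angel cannot move along a wall without backing away from it.
The devil can therefore hold the wall by thickening it scale by scale, much as Conway~\cite{Conway} stops the Fool, an angel who always moves north.

\section{Concepts}

\subsection{Searches}

\begin{definition}
A \df{search} maintains two disjoint vertex sets, initially $T=\{o\}$ and $D=\emptyset$.
In each round, depending on the earlier answers, it either stops or \df{probes} a vertex outside $T\cup D$ that has a neighbor in $T$.
If the answer is \df{open}, the vertex joins $T$.
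If it is \df{closed}, the vertex joins $D$.

The search is $J$-\df{thrifty} if $|T|<J|D|$ whenever it stops, whatever the answers were.
It is allowed to run forever.
\end{definition}

In Section~\ref{s.strategy} we will see that a $J$-thrifty search yields a winning strategy for the walker of speed $J$.

\subsection{Taut sets}

\begin{definition}
A vertex set $U$ with finite complement is \df{taut} if, for every finite $A\subset U$, at least a third of the edges of $\partial A$ lead to $U\setminus A$.
We write $d_{U}$ and $B_{U}$ for the distance and the balls of the subgraph induced by $U$.
Two vertices are \df{joined in} a set if some path inside that set connects them.
\end{definition}

The set of all vertices is taut.
Diameters will always refer to the distance $d$ of the whole board.

\subsection{The main lemma}

\begin{lemma}[Main]\label{l.main}
A Poincar\'e board with $g<\infty$ has a $Cg$-thrifty search, where $C$ depends only on $\Delta$ and $K$.
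\end{lemma}

The proof takes up the next two sections.
There, $G$ is a Poincar\'e board with $g<\infty$, and $K$ is increased to a power of two.
The letters $c,C$ denote positive constants that depend only on $\Delta$ and $K$ and may change from line to line.

\section{Volumes and boundaries}

We use two standard consequences of~\eqref{e.doubling}, valid for all integers $M,r\ge1$.
First, if $d(x,y)\le Mr$ then $V(x,Mr)\le C_{M}V(y,r)$.
Second, a ball of radius $Mr$ contains at most $C_{M}$ points at mutual distances greater than $r$, and so is covered by $C_{M}$ balls of radius $r$.
Here $C_{M}$ depends only on $M$, $\Delta$ and $K$.

Since $V(x,r)$ increases with $r$, the definition of $g$ gives
\begin{equation}\label{e.g}
  V(x,r)\ge \frac{r^{2}}{2g},
  \qquad
  \sum_{k\ge1}\frac{4^{k}}{V(x,2^{k})}\le 4g .
\end{equation}

\begin{lemma}\label{l.diam}
Every finite nonempty connected set $Z$ satisfies $\diam Z+1\le Cg\,|\partial Z|$.
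\end{lemma}
\begin{proof}
For $y\in Z$, let $s=s(y)$ be the least radius with $|Z\cap B(y,s)|\le V(y,s)/2$.
Then $s\ge1$, and by minimality
\[
  |Z\cap B(y,s)|>V(y,s-1)/2\ge V(y,s)/(2\Delta+2).
\]
By~\eqref{e.poincare} and~\eqref{e.g},
\[
  |\partial Z\cap B(y,Ks)|\ge cV(y,s)/s\ge cs/g .
\]
From the balls $B(y,Ks(y))$ choose disjoint ones $B(y_{i},Ks_{i})$ greedily, in order of decreasing radius.
Then $\sum_{i}s_{i}\le Cg|\partial Z|$, and the balls $B(y_{i},2Ks_{i})$ cover $Z$.
As $Z$ is connected, $\diam Z+1\le\sum_{i}(4Ks_{i}+1)$.
\end{proof}

\begin{lemma}\label{l.small}
Let $s\ge1$, and let $A$ be a finite set with $|A|\le V(y,s)/2$ for all $y\in A$.
Then $|\partial A|\ge c|A|/s$.
\end{lemma}
\begin{proof}
Take a maximal set $Y\subset A$ with mutual distances greater than $s$.
The balls $B(y,s)$ with $y\in Y$ cover $A$.
For each of them,~\eqref{e.poincare} gives $|A\cap B(y,s)|\le2Ks\,|\partial A\cap B(y,Ks)|$.
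An edge lies in at most $C$ of the balls $B(y,Ks)$, so we may sum over $Y$.
\end{proof}

The next two lemmas express that a taut set has no narrow corridors.

\begin{lemma}\label{l.fat}
If $U$ is taut, $a\in U$ and $r\ge1$, then $|B_{U}(a,r)|\ge cV(a,r)$.
\end{lemma}
\begin{proof}
Let $A_{j}=B_{U}(a,j)$.
Tautness gives $|A_{j+1}|\ge|A_{j}|+|\partial A_{j}|/(3\Delta)$.
So there is a constant $c_{1}$ such that
\begin{equation}\label{e.step}
  |A_{j+1}|\ge(1+c_{1}/s)\,|A_{j}|
\end{equation}
whenever Lemma~\ref{l.small} applies to $A_{j}$ and $s$.
Fix a power of two $M\ge K/c_{1}$.
Choose $\varepsilon>0$, depending only on $\Delta$ and $K$, so that $\varepsilon V(a,M)\le1$ and
\[
  \varepsilon V(a,2Ms)\le V(y,s)/2
  \qquad\text{for all } s\ge1 \text{ and } y\in B(a,2Ms).
\]

By~\eqref{e.doubling} it suffices to show $|A_{r}|\ge\varepsilon V(a,r)$ for all powers of two $r$.
This is clear for $r\le M$.
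Suppose that it holds for some $r\ge M$ and fails for $2r$.
Then Lemma~\ref{l.small} applies with $s=r/M$ to every $A_{j}$ with $j<2r$.
Using~\eqref{e.step} $r$ times,
\[
  |A_{2r}|\ge(1+c_{1}M)\,|A_{r}|\ge K\varepsilon V(a,r)\ge\varepsilon V(a,2r),
\]
a contradiction.
\end{proof}

\begin{lemma}\label{l.short}
If $U$ is taut, $r\ge1$, and $a,b$ are joined in $U\cap B(z,r)$, then $d_{U}(a,b)\le Cr$.
\end{lemma}
\begin{proof}
Let $m=\lfloor d_{U}(a,b)/(3r)\rfloor$.
The path joining $a$ to $b$ has vertices $y_{0},\dots,y_{m}$ with $d_{U}(a,y_{i})=3ri$.
The balls $B_{U}(y_{i},r)$ are disjoint subsets of $B(z,2r)$.
By Lemma~\ref{l.fat}, each has at least $cV(z,2r)$ elements.
Hence $m\le C$.
\end{proof}

\section{The search}

Besides $T$ and $D$, our search keeps a taut set $U$ disjoint from $D$, and a route inside $U$.
Initially $U$ is the set of all vertices.

\subsection{Pruning}

When a vertex $v\in U$ is found closed, we remove it from $U$.
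Then, as long as $U$ is not taut, we remove a finite connected set $A$ that violates tautness.
A connected one exists, because some component of a violating set is itself violating.
The set $Z$ of all vertices removed in this process, including $v$, is the \df{batch} of $v$.

\begin{lemma}\label{l.prune}
Pruning terminates, and every batch is connected.
The batches formed so far satisfy $\sum|\partial Z|\le4\Delta|D|$.
\end{lemma}
\begin{proof}
The nonnegative integer $|\partial U|$ starts at $0$.
Removing $v$ raises it by at most $\Delta$.
Removing a violating set $A$ takes more than $2|\partial A|/3$ edges out of $\partial U$ and puts fewer than $|\partial A|/3$ in.
So the process terminates, and $\sum|\partial A|\le3\Delta|D|$, the sum running over all violating sets ever removed.
Adding the edges at the closed vertices gives the stated bound.

The set $U$ was taut before $v$ was removed.
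So each violating set is adjacent to the part of the batch removed before it, and the batch is connected.
\end{proof}

\subsection{The route}

Fix a geodesic ray $\gamma=(\gamma_{0},\gamma_{1},\dots)$ from $o$, so that $d(o,\gamma_{n})=n$.
One exists by K\"onig's lemma.

\begin{definition}
The \df{route} is an infinite walk in $U$ that starts at $o$ and ends with a tail of $\gamma$.
Initially it is $\gamma$.
Its \df{tip} is its first entry outside $T$.
\end{definition}

The search always probes the tip $v$.
This is allowed, since $v$ has a neighbor in $T$, and $U$ misses $D$.
If $v$ is open, the route stays as it is.
If $v$ is closed, we prune, obtaining a batch $Z$ and a taut set $U'=U\setminus Z$.
There are two cases.
\begin{enumerate}[(a)]
\item If $o\in Z$, the search stops.
\item Otherwise let $a$ be the entry of the route just before its first visit to $Z$, and $b$ the entry just after its last visit.
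We replace the part between them by a shortest path from $a$ to $b$ in $U'$.
This is called a \df{repair}, and its \df{length} is $d_{U'}(a,b)$.
\end{enumerate}
We must show that the path in (b) exists, and bound the total length of the repairs.

\subsection{Long repairs}

Consider case (b), and put $\rho=\diam Z+1$.
Since $Z$ is connected and contains $v$, the vertices $a$ and $b$ are joined in $U\cap B(v,\rho)$.

\begin{lemma}\label{l.split}
Let $r>8K\rho$ be a power of two such that $a$ and $b$ are not joined in $U'\cap B(v,r/2)$.
\begin{enumerate}[(i)]
\item\label{i.wall} We have $|\partial U'\cap B(v,r)|\ge cV(v,r)/r$.
\item\label{i.pairs} Let $d(z,v)\le r/8$ and $\Omega=B(z,3r/8)$.
Then at least $c|\Omega|^{2}$ pairs of vertices are joined in $U\cap\Omega$ but not in $U'\cap\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s=r/(8K)$, an integer greater than $\rho$.
The sets $X=B_{U'}(a,s)$ and $Y=B_{U'}(b,s)$ are connected and lie in $B(v,2s)$.
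By Lemma~\ref{l.fat}, each has at least $cV(v,r)$ elements.
Let $S$ be the component of $a$ in $U'\cap B(v,r/2)$.
It contains $X$ and misses $Y$.
Applying~\eqref{e.poincare} to $S$ and the ball $B(v,2s)$, we get
\[
  |X|\,|Y|\le 2Ks\,V(v,2s)\,|\partial S\cap B(v,r/4)| .
\]
An edge that leaves $S$ inside $B(v,r/4)$ must leave $U'$.
This proves~\eqref{i.wall}.

For~\eqref{i.pairs}, note that $B(v,2s)\subset\Omega\subset B(v,r/2)$.
So each pair in $X\times Y$ is joined in $U\cap\Omega$, through $a$, $Z$ and $b$, and none is joined in $U'\cap\Omega$.
\end{proof}

The set $\partial U'$ is finite, while $V(v,r)/r\to\infty$ by~\eqref{e.g}.
So~\eqref{i.wall} fails for large $r$, and hence $a$ and $b$ are joined in $U'$.
Thus the repair is always possible.

\begin{definition}
The \df{center} of the repair is $v$.
Its \df{scale} is the least power of two $r\ge1$ such that $a$ and $b$ are joined in $U'\cap B(v,r)$.
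The repair is \df{long} if $r>8K\rho$, and \df{short} otherwise.
\end{definition}

By Lemma~\ref{l.short}, a repair of scale $r$ has length at most $Cr$.
Lemma~\ref{l.split} applies to every long repair, with $r$ equal to its scale.

\begin{lemma}\label{l.few}
For any $x$ and $r$, at most $C$ long repairs of scale $r$ have their center in $B(x,r)$.
\end{lemma}
\begin{proof}
Cover $B(x,r)$ by $C$ balls $B(z,r/8)$.
Fix one of them, and let $\Omega=B(z,3r/8)$.
The set $U$ only shrinks, so a given pair of vertices ceases to be joined in $U\cap\Omega$ at most once.
By Lemma~\ref{l.split}\eqref{i.pairs}, each long repair of scale $r$ centered in $B(z,r/8)$ uses up $c|\Omega|^{2}$ of the $|\Omega|^{2}$ pairs.
\end{proof}

\subsection{Total cost}

\begin{proof}[Proof of Lemma~\ref{l.main}]
Suppose that the search stops.
By Lemmas~\ref{l.diam} and~\ref{l.prune},
\begin{equation}\label{e.batches}
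  \sum_{Z}(\diam Z+1)\le Cg|D| ,
\end{equation}
where $Z$ runs over all batches.
So the short repairs have total length at most $Cg|D|$.

Let $F=\bigcup_{Z}\partial Z$.
Then $|F|\le4\Delta|D|$, and $F$ contains $\partial U'$ for each of the taut sets $U'$ that occurred.
By Lemma~\ref{l.split}\eqref{i.wall}, a long repair with center $v$ and scale $r$ has length at most
\[
  Cr\le C\,\frac{r^{2}}{V(v,r)}\,|F\cap B(v,r)| .
\]
We therefore charge $Cr^{2}/V(v,r)$ to each edge of $F\cap B(v,r)$.
Consider an edge of $F$ with an end $x$.
By Lemma~\ref{l.few} it is charged at most $C$ times at each scale $r$, and each charge is at most $Cr^{2}/V(x,r)$.
By~\eqref{e.g} its total charge is at most $Cg$.
So the total length $\Lambda$ of all repairs, short and long, is at most $Cg|D|$.

It remains to bound $|T|$.
Choose $n$ so large that $\gamma_{n},\gamma_{n+1},\dots$ lie outside the final set $T$ and outside all batches.
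This tail of the route was never changed.
Let $\Phi$ be the number of steps along the route from the tip to the beginning of this tail.
Initially $\Phi=n-1$.
Each of the $|T|-1$ open answers lowers $\Phi$ by at least $1$.
A repair raises $\Phi$ by at most its length, because the new tip comes after $a$, and $b$ came after the old tip.
The last tip $v$ lies in the same batch $Z$ as $o$, so when it is probed,
\[
  \Phi\ge d(v,\gamma_{n})\ge n-\diam Z .
\]
Hence $|T|\le\Lambda+\diam Z\le Cg|D|$, using~\eqref{e.batches} again.
Increasing $C$ makes the inequality strict.
\end{proof}

\section{From searches to strategies}\label{s.strategy}

Together with the main lemma, the following proves Theorem~\ref{t.main}.

\begin{lemma}\label{l.strategy}
If a board has a $J$-thrifty search, then the walker of speed $J$ wins on it.
\end{lemma}
\begin{proof}
It suffices to show that the devil has no winning strategy.
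Indeed, in a position from which he has none, each of his moves has a reply after which he still has none, and the walker can make such replies forever.

Suppose that he has one.
We run the search and use his strategy to give the answers, while building a tree on $T$ rooted at $o$.
For $v\in T$, let $\mu_{v}$ be the weights on the board after the walker has followed the tree path from $o$ to $v$ and the devil has replied.
In particular, $\mu_{o}$ is his first move.
When $w$ is probed, choose a neighbor $v\in T$ of it.
If $\mu_{v}(w)\ge1$, answer closed.
Otherwise answer open, and make $w$ a child of $v$.
Every path from the root is then a legal play against the strategy.

If the search never stops, the tree is infinite.
It then has an infinite path from the root, which is a play that the strategy loses.
So the search stops.
Let $\mu$ be the sum, over all $v\in T$, of the weights that the devil adds in his reply at $v$.
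The total of $\mu$ is at most $|T|/J$.
Also $\mu\ge\mu_{v}$ for each $v\in T$, so $\mu(w)\ge1$ for each $w\in D$.
Thus $|D|\le|T|/J$, contradicting thrift.
\end{proof}

\section{Simply connected boards}

Here the search follows a ray and feels its way around the obstacles, like the robots of~\cite{LS}.
The tool is Tim\'ar's parity argument~\cite{Timar} for a theorem of Babson and Benjamini~\cite{BB}.

\begin{lemma}\label{l.parity}
On an $L$-simply connected board, let $P$ and $Q$ be paths from $x$ to $y\ne x$, and let $P$ avoid the vertex set $S$.
Then some path from $x$ to $y$ avoids $S$ and uses only vertices that are on $Q$ or within distance $L$ of $S$.
\end{lemma}
\begin{proof}
Write the edge set $P+Q$ as a sum modulo $2$ of cycles of length at most $L$.
Let $\Sigma$ be the sum of those that meet $S$, and $\Sigma'$ the sum of the others.
The edge set $Q+\Sigma=P+\Sigma'$ has odd degree exactly at $x$ and $y$, so it contains a path between them.
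The two expressions for this set give the two properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.fence}]
If $J<\nu$, some fence $F$ has $d(o,F)>J|F|$.
The devil fills it before the walker can reach it, and then fills the finite set inside.
If $\nu=\infty$ and $p$ is given, take a fence with $d(o,F)\ge p(\Delta^{p+1}|F|+2)$.
The devil has time to eat all vertices within distance $p$ of $F$, and the angel cannot cross this moat.

For the second part, fix a geodesic ray $\gamma$ from $o$.
The search probes any admissible vertex that lies on $\gamma$ or within distance $L$ of $D$, and stops when there is none.
Suppose that it stops.
Choose $m$ so that $\gamma_{m},\gamma_{m+1},\dots$ lie outside $T\cup D$.
If some path from $o$ to $\gamma_{m}$ avoided $D$, then Lemma~\ref{l.parity}, with $Q=(\gamma_{0},\dots,\gamma_{m})$, would give a path along which the search would have reached $\gamma_{m}$.
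So $D$ separates $o$ from $\gamma_{m}$.
Let $F\subset D$ be a minimal set that does so.
The only infinite component of $G-F$ contains $\gamma_{m}$, so $F$ is a fence.

Suppose that $F$ splits into nonempty sets $S,S'$ with $d(S,S')>L$.
By minimality there are paths $P,Q$ from $o$ to $\gamma_{m}$ that avoid $S$ and $S'$ respectively.
Lemma~\ref{l.parity} then gives a path avoiding both, which is impossible.
Hence $\diam F\le L|F|$.

If $\gamma_{n}\in T$, then the ray meets $F$ after $\gamma_{n}$.
Therefore
\[
  n+1\le d(o,F)+\diam F\le(\nu+L)|D| .
\]
This bounds the number of vertices of $T$ on $\gamma$.
The other vertices of $T$ are within distance $L$ of $D$, so there are fewer than $\Delta^{L+1}|D|$ of them.
The search is thus $(\nu+L+\Delta^{L+1})$-thrifty, and Lemma~\ref{l.strategy} applies.
\end{proof}

\section{Boards for the devil}

To beat an angel, the devil only needs a rule that confines her to a finite set and calls for bites in a finite set.
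Whenever the rule calls for no new bite, he eats a vertex of the first set.

\subsection{Laakso boards}

This subsection proves Theorem~\ref{t.sharp}.
Constants now depend only on $K_{0}$.

\begin{definition}
Let $W_{k}$ be the largest power of two not exceeding $f(2^{k})/2^{k}$, and let $q_{k}=W_{k+1}/W_{k}$.
Then $W_{0}=1$, and $q_{k}$ is an integer between $1$ and $K_{0}$.
A \df{word} is a sequence $w=(w_{0},w_{1},\dots)$ of digits $0\le w_{k}<q_{k}$, of which only finitely many are nonzero.

The vertices of the board are the pairs $(n,w)$, where $n\ge1$ is an integer called the \df{height} and $w$ is a word.
We join $(n,w)$ to $(n+1,w)$.
If $n$ is an odd multiple of $2^{k}$, we also join $(n,w)$ to $(n,w')$ whenever $w$ and $w'$ differ in digit $k$ alone.
The start is $o=(1,0)$.
\end{definition}

The graph is connected, and its degrees are at most $K_{0}+1$.

\subsubsection{Geometry}

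Let $I$ be an interval of $2^{k}$ heights.
It contains an odd multiple of $2^{j}$ for each $j<k$, and exactly one multiple of $2^{k}$.
So within $I$ one can change the digits $0,\dots,k-1$ and one more.
For each of these digits, fix a height in $I$ at which it can be changed.
A component of the subgraph on the heights $I$ has the form $Q=I\times\Omega$, where $\Omega$ is the set of words with all other digits prescribed.
Here $W_{k}\le|\Omega|\le K_{0}W_{k}$, so $|Q|$ is comparable to $f(2^{k})$.

Connect $(n,w)$ to $(n',w')$ in $Q$ in three phases.
First descend to the bottom of $I$.
Then climb to the top, setting each digit to its value in $w'$ at the fixed height.
Finally descend to $n'$.
This walk has length at most $4\cdot2^{k}$.
If its ends are independent and uniform in $Q$, then the word carried at a given height in a given phase is uniform in $\Omega$.
So each edge is used with probability at most $3/|\Omega|$.
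A walk from $A$ to its complement uses an edge of $\partial A$, and therefore
\begin{equation}\label{e.block}
  |A\cap Q|\cdot|Q\setminus A|\le3\cdot2^{k}\,|Q|\cdot|\partial A\cap Q| .
\end{equation}

Given $x$ and $r\ge1$, take $k$ with $2r<2^{k}\le4r$, and an interval $I$ containing all heights of $B(x,r)$.
The component $Q$ of $x$ satisfies $B(x,r)\subset Q\subset B(x,16r)$.
It follows that the board has growth $f$, which gives~\eqref{e.doubling}.
Now~\eqref{e.block} gives~\eqref{e.poincare}.

\subsubsection{The wall}

Fix a power $p$; for the walker, take $p=1$.
Let $k_{0}$ be the least integer with $2^{k_{0}-4}\ge p^{2}$.
For a large $M$, let $N=(4^{M}-1)/3$.
The \df{wall} consists of the vertices with heights $N,\dots,N+p-1$.
The \df{depth} of a vertex is $N$ minus its height.
For $k_{0}\le k\le2M$, \df{zone} $k$ consists of the vertices with depth in $(2^{k-4},2^{k-3}]$.
The start is deeper than all zones.
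When the angel is in zone $k$, her \df{targets} are the wall vertices whose words agree with hers in all digits $j\ge k$.

For these $k$ and any integer $i$, the number $4^{M}-3i2^{k}$ is a nonzero multiple of $2^{k}$.
Hence
\begin{equation}\label{e.far}
  |N-i2^{k}|\ge(2^{k}-1)/3\ge2^{k-2}.
\end{equation}

Suppose that the angel reaches a height $N$ or more.
The first time she does so, she lands on a wall vertex $x^{*}$.
Let $\Omega_{k}$ be the set of the $W_{k}$ words that agree with the word of $x^{*}$ in all digits $j\ge k$.
Let $\tau_{k}$ be the last earlier time at which her depth exceeds $2^{k-3}$.

\begin{lemma}\label{l.zones}
Let $k_{0}\le k\le2M$.
At least $\lfloor2^{k-4}/p\rfloor$ of her positions at times in $(\tau_{k},\tau_{k-1}]$ are in zone $k$.
At each of these, her targets are exactly the wall vertices with words in $\Omega_{k}$.
\end{lemma}
\begin{proof}
After $\tau_{k}$ she crosses zone $k$ in flights of length at most $p$, and she is not in this zone after $\tau_{k-1}$.
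This gives the first claim.
Every flight that starts after $\tau_{k}$, up to the one that reaches $x^{*}$, stays within $2^{k-3}+p<2^{k-2}$ of height $N$.
By~\eqref{e.far} it meets no multiple of $2^{k}$, so it changes no digit $j\ge k$.
\end{proof}

\subsubsection{Against the walker}

Here $k_{0}=4$.
We have $\sum_{2^{k}\le r<2^{k+1}}r/f(r)\le2^{k+1}/W_{k}$, and the ratios $W_{k+1}/W_{k}$ are bounded.
So
\begin{equation}\label{e.sum}
  \sum_{k\ge4}2^{k-4}/W_{k}\ge c\sum_{r\ge1}r/f(r).
\end{equation}
If $J$ is less than the right side, choose $J'$ and $M$ with $J<J'\le\sum_{k=4}^{2M}2^{k-4}/W_{k}$.
Whenever the walker is in a zone, the devil spreads weight $1/J'$ evenly over her targets.
By Lemma~\ref{l.zones}, $x^{*}$ would have weight at least $1$ before she stepped on it.
So she stays below height $N$, and hence in a finite set.
He fills this set with the remaining weight $1/J-1/J'$ per turn.

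\subsubsection{Against the angel}

Now suppose that the sums in~\eqref{e.sum} diverge.
The devil imitates even spreading by biting in a suitable order.
Give a word $w$, and every vertex carrying it, the \df{key}
\[
  \sum_{j\ge0}w_{j}/W_{j+1}\in[0,1).
\]
The keys of the words in $\Omega_{k}$ form an arithmetic progression with difference $1/W_{k}$.
Whenever the angel is in a zone, the devil eats an uneaten target of smallest key.

Let $m_{k}=\lfloor2^{k-4}/p^{2}\rfloor$ and $t_{k}=\sum_{j=k}^{2M}m_{j}/W_{j}$, with $t_{2M+1}=0$.
Since $m_{k}\ge2^{k-5}/p^{2}$ for $k\ge k_{0}$, we can choose $M$ with $t_{k_{0}}\ge1$.
We claim that after his reply at time $\tau_{k-1}$, all wall vertices with word in $\Omega_{k}$ and key less than $t_{k}$ are eaten.

Use downward induction on $k$.
As $\Omega_{k}\subset\Omega_{k+1}$, those with key less than $t_{k+1}$ are gone after his reply at time $\tau_{k}$.
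At most $pm_{k}$ have key in $[t_{k+1},t_{k})$, and Lemma~\ref{l.zones} gives him at least $pm_{k}$ turns for them.
This proves the claim.
For $k=k_{0}$ it says that $x^{*}$ was eaten before she landed on it.
So she never reaches height $N$, and remains in a finite set.
Theorem~\ref{t.sharp} is proved.

\subsection{Isolated gates}

\begin{definition}
A \df{gate} of a vertex set $A$ is a vertex of $A$ with a neighbor outside $A$.
Let $R=p(\Delta^{p+1}+1)$.
\end{definition}

\begin{lemma}\label{l.gates}
Let $A\ni o$ be finite, and measure distances in the subgraph induced by $A$.
Suppose that the gates are at distances greater than $2R$ from each other and greater than $R$ from $o$.
Then the angel of power $p$ loses.
\end{lemma}
\begin{proof}
Whenever she is within distance $R$ of a gate, which is then unique, the devil eats a new vertex within distance $p$ of that gate.
Until she lands within distance $p$ of some gate, her flights stay in $A$.
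Before such a landing, she must land at least $\Delta^{p+1}$ times at distances in $(p,R]$ from the same gate.
By then all vertices within distance $p$ of it are eaten.
So she never leaves $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.iso}]
For the first statement, let the search probe every admissible vertex.
If it stops, then $\Delta|D|\ge|\partial T|$, and this is at least a fixed multiple of $|T|$.
So Lemma~\ref{l.strategy} applies.

For the second, we use expanders (see~\cite{HLW}).
For some $h\in(0,1]$ there are arbitrarily large $3$-regular graphs in which every set $S$ of at most half the vertices has $|\partial S|\ge h|S|$.
For each $j\ge1$ take such a graph $H_{j}$ with $n_{j}\ge3^{j+2}$ vertices, so large that $\varphi(n)/n\le3^{-j-2}$ for all $n\ge n_{j}/2$.
In $H_{j}$ choose a maximal set of vertices at mutual distances greater than $j$.
It has at least $n_{j}/3^{j+1}$ elements.
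Call one of them the \df{entrance} and the others the \df{exits}.
There are at least $\max(2,n_{j}/3^{j+2})$ exits.

The board is a tree of \df{rooms}.
It starts with a copy of $H_{1}$, whose entrance is $o$.
Each exit of each copy of $H_{j}$ is joined by an edge to the entrance of a new copy of $H_{j+1}$.
The degrees are at most $4$.
Given $p$, Lemma~\ref{l.gates} applies to the union of the rooms of the first $2R$ generations.
So all angels lose.

Let $A$ be finite and nonempty, and let $\varepsilon=\varphi(|A|)/|A|$.
Call a room \df{full} if more than half of it is in $A$.
A full copy of $H_{j}$ has at least $\varepsilon n_{j}$ exits, since $|A|\ge n_{j}/2$.
Call a vertex \df{exceptional} if it is in a full room and not in $A$, or in another room and in $A$.
By expansion there are at most $|\partial A|/h$ exceptional vertices.

Let $E$ be the number of exits of full rooms.
There are at most $E/2$ full rooms, so at least $E/2$ of these exits lead to rooms that are not full.
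The corresponding edges are disjoint, and each is in $\partial A$ or has an exceptional end.
Hence $E\le4|\partial A|/h$.
Counting the vertices of $A$ in full rooms and in the other rooms separately,
\[
  \varphi(|A|)=\varepsilon|A|\le E+\varepsilon|\partial A|/h\le(4+\varepsilon)|\partial A|/h .
\]
Since $\varepsilon\le\sup_{n}\varphi(n)/n<\infty$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.cayley}]
Take $\Delta=6$ and $s=2R+2$.
By Sanov's theorem, the matrices
$x=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$y=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$
generate a free group.
The elements $a=x^{2}$, $b=y^{2}$, $t=xy$ freely generate its subgroup of words of even length.
Reduce them modulo a large prime $q$.
Then $a$ and $b$ generate $H=\mathrm{SL}_{2}(\bbZ/q\bbZ)$, the element $a$ has order $q$, and the Cayley graph $G_{0}$ of $H$ with respect to $a,b,t$ is $6$-regular with no cycle of length at most $s$.

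Haxell~\cite{Haxell} proved that if the vertices of a graph of maximum degree $\delta$ are partitioned into classes of size at least $2\delta$, then some independent set has one vertex in each class.
So for $q\ge2\cdot6^{s+2}$ there is a set $X\subset H$ that has one element in each coset $k\langle a\rangle$, and whose mutual distances in $G_{0}$ are greater than $s+1$.

Let $\cW$ be the Coxeter group generated by involutions $r_{k}$, for $k\in H$, in which $(r_{k}r_{ka})^{3}=1$ and all other pairs of generators commute.
Its diagram consists of one $q$-cycle for each coset $k\langle a\rangle$.
A $q$-cycle is the diagram of an affine Weyl group, which has $\bbZ^{q-1}$ as a subgroup of finite index.
Omitting any one of its generators leaves the finite symmetric group $S_{q}$ (see~\cite{Humphreys}).
So $\cW$ is virtually abelian and not virtually cyclic.
The subgroup $\cW_{0}=\langle r_{k}:k\notin X\rangle$ is finite, and contains no $r_{k}$ with $k\in X$.

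Left multiplication by $H$ preserves the diagram.
Form the semidirect product $\Gamma=\cW\rtimes H$, with $kr_{l}k^{-1}=r_{kl}$.
It is generated by $a$, $b$ and $\hat t=r_{1}t$.
Let $G$ be the corresponding Cayley graph; it covers $G_{0}$.
For $w\in\cW$ and $k\in H$ we have
\[
  (wk)\,\hat t=(wr_{k})(kt).
\]
So the edges leaving the finite set $A=\cW_{0}H$ are exactly the edges at its vertices that lie over the edges $\{k,kt\}$ with $k\in X$.

Suppose that two distinct gates are joined in $A$ by a path of length less than $s$.
Its image in $G_{0}$ is a walk without backtracking that uses none of the edges $\{k,kt\}$ with $k\in X$.
By the choice of $X$, both ends of this walk belong to the same such edge.
This produces a cycle of length at most $s$ in $G_{0}$, a contradiction.
So the gates are at mutual distances at least $s$ in $A$.

If $z$ is a gate, then $za^{R+1}\in A$ is at distance $R+1$ from $z$, and hence at distance greater than $R$ from every gate.
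Since $G$ is vertex-transitive, we may take this vertex as $o$ and apply Lemma~\ref{l.gates}.
\end{proof}

\subsection{The octant}

\begin{proof}[Proof of Theorem~\ref{t.octant}]
Put the origin at the angel's position when the devil first moves, so that it does not matter who starts.
Let $\psi(x,y,z)=2+2x-y-z$, and let $e_{1},e_{2},e_{3}$ be her three moves.
When she is at $u$, the devil acts as follows.
\begin{enumerate}[(a)]
\item If $\psi(u)\in\{3,4\}$, he eats $u+e_{1}$.
\item If $\psi(u)=1$, he eats $u+e_{2}+e_{3}$.
\item If $\psi(u)=0$, she has just come from a position with $\psi=1$.
So one of $u+e_{2}$, $u+e_{3}$ is already eaten, and he eats the other.
\item If $\psi(u)=2$, he has a \df{spare} turn.
\end{enumerate}
The possible changes of $\psi$ are then
\[
  0\to2,\qquad 1\to0\text{ or }3,\qquad 2\to1\text{ or }4,\qquad 3\to2,\qquad 4\to3 .
\]
So $0\le\psi\le4$ throughout, and among any three consecutive turns one is spare.

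With the spare turns he plays Conway's strategy against the Fool, on the level $x+y+z=2^{36}$.
On this level, the condition $0\le\psi\le4$ leaves at most two values of $x$.
Stage $i$, for $i=0,\dots,31$, begins when she is $\ell=2^{36-i}$ moves from the level, and lasts $\ell/2$ turns.
At its beginning, at most $2(\ell/32+1)$ vertices of the level with $0\le\psi\le4$ and $y\equiv i\pmod{32}$ are within her reach.
Since $\ell\ge32$, this number is at most $\lfloor\ell/6\rfloor$, so he can eat them all during the stage.
After the last stage, every vertex of the level that she could reach is eaten.
\end{proof}

\section{Conclusions}

The angel can escape for two different reasons.
On a transient Poincar\'e board, walls cost the devil more than detours cost her.
On a one-ended simply connected board, a minimal fence is connected, and she can follow it.
The lattice $\bbZ^{3}$ has both properties and $\bbZ^{2}$ only the second, which may explain why the plane was the harder case.

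We have not found a criterion that decides the game on every board.
Theorems~\ref{t.sharp} and~\ref{t.iso} show that one cannot be stated in terms of growth or of the isoperimetric profile.
We also do not know what growth suffices if~\eqref{e.poincare} is weakened to the $L^{2}$ Poincar\'e inequality, or the least $d$ for which the angel wins on the directed board $\bbN^{d}$.

\begin{thebibliography}{99}

\bibitem{BB} E.~Babson and I.~Benjamini, \emph{Cut sets and normed cohomology with applications to percolation}, Proc. Amer. Math. Soc. \textbf{127} (1999), 589--597.

\bibitem{BL} B.~Bollob\'as and I.~Leader, \emph{The Angel and the Devil in three dimensions}, J. Combin. Theory Ser. A \textbf{113} (2006), 176--184.

\bibitem{Bowditch} B.~H. Bowditch, \emph{The angel game in the plane}, Combin. Probab. Comput. \textbf{16} (2007), 345--362.

\bibitem{Conway} J.~H. Conway, \emph{The angel problem}, in Games of No Chance, MSRI Publ. 29, Cambridge University Press, 1996, 3--12.

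\bibitem{CSC} T.~Coulhon and L.~Saloff-Coste, \emph{Vari\'et\'es riemanniennes isom\'etriques \`a l'infini}, Rev. Mat. Iberoamericana \textbf{11} (1995), 687--726.

\bibitem{CKMPW} D.~W. Cranston, W.~B. Kinnersley, K.~G. Milans, G.~J. Puleo and D.~B. West, \emph{Chain-making games in grid-like posets}, arXiv:1108.0710.

\bibitem{Delmotte} T.~Delmotte, \emph{Parabolic Harnack inequality and estimates of Markov chains on graphs}, Rev. Mat. Iberoamericana \textbf{15} (1999), 181--232.

\bibitem{EST} P.~Easo, F.~Severo and V.~Tassion, \emph{Counting minimal cutsets and $p_{c}<1$}, arXiv:2412.04539.

\bibitem{Gacs} P.~G\'acs, \emph{The angel wins}, arXiv:0706.2817.

\bibitem{Haxell} P.~E. Haxell, \emph{A note on vertex list colouring}, Combin. Probab. Comput. \textbf{10} (2001), 345--347.

\bibitem{HLW} S.~Hoory, N.~Linial and A.~Wigderson, \emph{Expander graphs and their applications}, Bull. Amer. Math. Soc. \textbf{43} (2006), 439--561.

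\bibitem{Humphreys} J.~E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

\bibitem{Kloster} O.~Kloster, \emph{A solution to the Angel Problem}, Theoret. Comput. Sci. \textbf{389} (2007), 152--161.

\bibitem{Kutz} M.~Kutz, \emph{Conway's Angel in three dimensions}, Theoret. Comput. Sci. \textbf{349} (2005), 443--451.

\bibitem{Laakso} T.~J. Laakso, \emph{Ahlfors $Q$-regular spaces with arbitrary $Q>1$ admitting weak Poincar\'e inequality}, Geom. Funct. Anal. \textbf{10} (2000), 111--123.

\bibitem{LS} V.~J. Lumelsky and A.~A. Stepanov, \emph{Path-planning strategies for a point mobile automaton moving amidst unknown obstacles of arbitrary shape}, Algorithmica \textbf{2} (1987), 403--430.

\bibitem{Mathe} A.~M\'ath\'e, \emph{The Angel of power 2 wins}, Combin. Probab. Comput. \textbf{16} (2007), 363--374.

\bibitem{Murugan} M.~Murugan, \emph{Diffusions and random walks with prescribed sub-Gaussian heat kernel estimates}, arXiv:2410.15611.

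\bibitem{PS} C.~Panagiotis and F.~Severo, \emph{Gap at 1 for the percolation threshold of Cayley graphs}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{59} (2023), 1248--1258.

\bibitem{SW} T.~Saranurak and D.~Wang, \emph{Expander decomposition and pruning: faster, stronger, and simpler}, Proc. SODA 2019, 2616--2635.

\bibitem{Timar} \'A.~Tim\'ar, \emph{Cutsets in infinite graphs}, Combin. Probab. Comput. \textbf{16} (2007), 159--166.

\end{thebibliography}

\end{document}
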